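# A short proof of the Tarasov–Varchenko identity between Barnes and Euler integrals of different dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko proved that an $l_2$-dimensional Barnes integral equals an $m_2$-dimensional Euler integral up to an explicit factor. We give an elementary proof. Both integrals solve one tridiagonal differential system and obey the same power bounds at $0$ and $\infty$. A monotone quadratic form shows that these bounds determine a solution up to a constant, and Selberg's integral gives the constant. We also correct a normalizing factor in the original statement.

## 1. Introduction

### Previous work and what is new

The identity is Theorem 1 of [1]. The proof given there, surveyed in [2], is the only one I know. It compares solutions of a difference equation in $z$ and rests on three substantial inputs:

- the $q$-hypergeometric solutions of the qKZ equations, with their completeness, asymptotics and continuation to integral weights [3, 4];
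- the theorem that hypergeometric solutions of the trigonometric KZ equations satisfy the dynamical difference equations [5];
- the $(\mathfrak{gl}_k,\mathfrak{gl}_n)$ duality between the qKZ and dynamical operators [6].

The proof below uses none of these, and no representation theory. Besides standard complex analysis and the Frobenius method, it needs only two classical formulas, (3) and (4) below.

That the two sides satisfy a common differential equation was noted in [1, §4], as a consequence of the duality and of further results. Here we derive this equation directly. The new step is Lemma 1: for $\operatorname{Re}z\ll0$, crude growth bounds single out the required solution, so only one coefficient has to be computed on each side. The same lemma continues the Barnes integral to integer $m_2$ without any deformed contours.

Several techniques are borrowed. The integration by parts is Aomoto's method [7]; see [8, 9] for related differential systems and [10] for its difference analogue. Splitting variables into blocks and taking residues along strings are familiar from [3, 4]. The quadratic form in Lemma 1 is a classical device from the theory of exponential dichotomies [11].

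### Notation

Fix $\kappa>0$, integers $m_2,l_2\ge0$, and complex $m_1,l_1$ with $m_1+m_2=l_1+l_2$. Put
$$n=l_2,\quad m=m_2,\quad d=m_1-n=l_1-m,\quad \alpha=-m_1,\quad \beta=z-m .$$
For $0<\operatorname{Im}\mu<2\pi$ put $x=e^\mu$ and $y=e^{\mu-\pi i}=-x$. Powers of $x$ and $y$ are defined by these exponents.

We write $t_{uv}=t_u-t_v$ and $\Sigma t=\sum_u t_u$. The symbol $\operatorname{Sym}$ is the sum over all permutations of the $t_u$, and $\prod_{j<r}$ runs over $j=0,\dots,r-1$. Set
$$G(t)=\Gamma(t/\kappa),\quad \Pi(t)=\Gamma(1+t/\kappa),\quad S(t)=\sin(\pi t/\kappa),\quad \mathbf e(t)=e^{\pi it/\kappa},$$
$$[r]!=\prod_{j=1}^r\frac{S(j)}{S(1)},\qquad \nu_r=[r]!\prod_{j=1}^r\frac{\Pi(j)}{\Pi(1)} .$$
Gamma factors are always simplified by
$$\kappa\,\Pi(t)=t\,G(t),\qquad S(t)\,\Pi(t)\,G(-t)=-\pi. \tag{1}$$

### The two integrals

In the variables $t_1,\dots,t_n$ define
$$\Omega=(\pi\kappa)^{-2n}y^{\Sigma t/\kappa}\prod_u G(t_u)G(t_u-z)G(\alpha-t_u)G(\beta-t_u)\prod_{u\ne v}\frac{G(t_{uv}+1)}{G(t_{uv})},$$
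$$p_a=\operatorname{Sym}\omega_a,\qquad \omega_a=\prod_{u\le n-a}(t_u-\beta)\prod_{u>n-a}t_u\prod_{u<v}\frac{t_{uv}-1}{t_{uv}},$$
$$P_b=\mathbf e(bz)\operatorname{Sym}\Big[\prod_{u\le n-b}S(t_u-\beta)\prod_{u>n-b}S(t_u)\prod_{u<v}\frac{S(t_{uv}-1)}{S(t_{uv})}\Big].$$
The **Barnes integral** is
$$I_{a,b}=\int\Omega\,p_aP_b\,dt .$$
By (1), its integrand is the product $\Phi_n\,w_{n-a,a}W_{n-b,b}$ of [1].

It is first defined for complex $m_1,m$ with negative real parts and for $\operatorname{Re}z=0$. Each $t_u$ then runs upward along $\operatorname{Re}t_u=\varepsilon$, where $0<\varepsilon<\min(-\operatorname{Re}m_1,-\operatorname{Re}m)$. For other parameters it is defined by analytic continuation.

Symmetrization cancels the denominators, so $p_a$ is a polynomial and $P_b$ is a linear combination of the functions $\mathbf e(\pm t_1\pm\dots\pm t_n)$. By Stirling's formula, the integrand decays exponentially in vertical strips, away from its poles.

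Put $\lambda=z+m_1-m+1$, $A_u=1/(1-t_u)$ and $B_u=1/(x-t_u)$. In the variables $t_1,\dots,t_m$ define
$$\Psi=\prod_u t_u^{\lambda/\kappa}(1-t_u)^{-l_1/\kappa}(x-t_u)^{-n/\kappa}\prod_{u<v}t_{uv}^{2/\kappa},\qquad \chi_a=\prod_{u\le m-a}A_u\prod_{v>m-a}B_v .$$
The **Euler integral**, denoted $J_{a,b}(e^\mu,z;l_1,l_2,m_1,m_2)$ in [1], is
$$J_{a,b}=\int\Psi\operatorname{Sym}\chi_a\,dt .$$
Here $t_1,\dots,t_b$ run counterclockwise over nested loops around the ray $x\cdot[1,\infty)$, and $t_{b+1},\dots,t_m$ do the same around $[1,\infty)$. The loops are disjoint and leave $0$ outside. In each family, smaller indices lie inside.

The branch is fixed at the point where $t_1/x,\dots,t_b/x,t_{b+1},\dots,t_m\in(0,1)$. There $\arg(1-t_u)\in(-\pi,\pi)$, and the arguments of $t_u$, $x-t_u$ and $t_{uv}$ lie in $[0,2\pi)$. The integral converges for $\operatorname{Re}z\ll0$ and is continued analytically from there.

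### The identity

**Theorem.** *Suppose $j/\kappa\notin\mathbb Z$ for $1\le j\le\max(m,n)$. Let $0\le a,b\le\min(m,n)$ and $0<\operatorname{Im}\mu<2\pi$. Then, as meromorphic functions of $(z,m_1)$,*
$$C_b\,I_{a,b}=D_b\,E_b\,X\,Y\,J_{a,b}, \tag{2}$$
*where $|\arg(1-x)|<\pi$ and*
$$C_b=\frac{(2\pi i)^{-n}}{n!\,[n-b]!\,[b]!}\prod_{j<n-b}S(m_1-j)\prod_{j<b}S(m-j)\prod_{j<n}\frac{\Pi(1)\Pi(m_1-j)}{\Pi(j+1)},$$
$$D_b=(2i)^{-m}\prod_{j<m-b}\frac1{S(j+1)}\prod_{j<b}\frac1{S(j+1)}\prod_{j<m}\frac{\Pi(l_1-j)}{G(-1)\Pi(j+1)},$$
$$E_b=\mathbf e\Big(b^2-(b-n)(l_1+n)-\tbinom n2\Big),\qquad X=\prod_{j<m}\frac{G(j-m_1-z)}{G(j+1-z)},$$
$$Y=x^{n(n-2m_1-1)/2\kappa}(1-x)^{n(l_1+1)/\kappa}.$$

**A correction.** In the arXiv text of [1], $C_b$ has $(n-b)!\,b!$ in place of $[n-b]!\,[b]!$. The change is necessary, since $I_{b,b}\not\equiv0$ by Lemma 3. The discrepancy is already visible at $m=0$. There (1) and (3) give $I_{0,0}=(-\pi)^{-n}\,n!\,[n]!\,A_n(\mu;m_1)$, where $A_n(\mu;m_1)$ is the Selberg-type integral of [1, §3.1]. The asymptotic lemma of that section has $n!\,n!$ instead. All other factors in (2) are those of [1], with the misprint $\Gamma(1+1/k)$ read as $\Gamma(1+1/\kappa)$.

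### Two classical formulas

We use the symmetrization identity [12, III, (1.4)], in the form
$$\operatorname{Sym}\prod_{1\le u<v\le r}\frac{S(t_{uv}-1)}{S(t_{uv})}=[r]!\,, \tag{3}$$
and Selberg's integral [13]: for $\operatorname{Re}\xi,\operatorname{Re}\eta>0$,
$$\int_{[0,1]^r}\prod_u w_u^{\xi/\kappa-1}(1-w_u)^{\eta/\kappa-1}\prod_{u<v}|w_{uv}|^{2/\kappa}dw=\prod_{j<r}\frac{G(\xi+j)G(\eta+j)\Pi(j+1)}{G(\xi+\eta+r-1+j)\Pi(1)}. \tag{4}$$

## 2. A uniqueness lemma

In Sections 2 and 3, $m$ is a complex parameter. Let $\theta=\kappa\,\partial/\partial\mu$ and
$$\rho_a=(n-a)\alpha+a\beta+\tbinom{n-a}2+\tbinom a2,\qquad \sigma_a=az-\tbinom{n-a}2-\tbinom a2 .$$
For $f=(f_0,\dots,f_N)$, with $f_{-1}=f_{N+1}=0$, consider the system
$$(1-x)\,\theta f_a=(\rho_a-x\sigma_a)f_a-a(d+a)f_{a-1}-x(n-a)(m-a)f_{a+1}. \tag{5}$$
Its solutions are holomorphic in the strip $0<\operatorname{Im}\mu<2\pi$. It therefore suffices to compare them on the line $\operatorname{Im}\mu=\pi$, where $y>0$.

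Fix $M$ and assume $|m_1|,|m|<M$. Call $z$ *far* if $-\operatorname{Re}z$ and $\operatorname{Im}z$ exceed a sufficiently large constant depending only on $M,N,n,\kappa$. For $0\le b\le N$, say that $f$ has *type $b$ and coefficient $c$* if:

1. as $y\to0$, the vector $y^{-\rho_b/\kappa}f$ is bounded and its $b$-th component tends to $c$;
2. as $y\to\infty$, the vector $y^{-(b-1/2)z/\kappa}f$ tends to $0$.

**Lemma 1.** *There is a solution $F_b$ of (5), meromorphic in $(z,m_1,m)\in\mathbb C^3$, with the following property. For far $z$, it is holomorphic in these parameters, and $cF_b$ is the unique solution of type $b$ and coefficient $c$.*

*Proof.* At $y=0$ and $y=\infty$ the matrix of the system is triangular, with diagonal entries $\rho_a$ and $\sigma_a$ respectively. Both equal $az+O(1)$. Hence, for far $z$, no two $\rho_a$ and no two $\sigma_a$ differ by an element of $\kappa\mathbb Z$. The Frobenius method gives two bases of solutions,
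$$U_a=y^{\rho_a/\kappa}\big(\mathbf u_a+O(y)\big),\qquad V_a=y^{\sigma_a/\kappa}\big(\mathbf v_a+O(1/y)\big),$$
where the eigenvectors $\mathbf u_a,\mathbf v_a$ have $a$-th component $1$. These solutions are meromorphic in the parameters, and holomorphic for far $z$.

Conditions 1 and 2 say exactly that
$$f\in cU_b+\operatorname{span}(U_0,\dots,U_{b-1}),\qquad f\in\operatorname{span}(V_b,\dots,V_N).$$
So the lemma follows from Cramer's rule, once we show that the two spans meet only in $0$.

Let $f$ lie in both spans. Then $h=y^{-(b-1/2)z/\kappa}f$ tends to $0$ at both ends of $(0,\infty)$, and
$$\theta h_a=(a-b+\tfrac12)z\,h_a+(\mathcal Bh)_a .$$
The matrix $\mathcal B(y)$ does not depend on $z$, and it is bounded because $1-x=1+y$. For $Q=\sum_{a<b}|h_a|^2-\sum_{a\ge b}|h_a|^2$ we obtain
$$\kappa y\,\frac{dQ}{dy}\ge\big(|\operatorname{Re}z|-2\sup\|\mathcal B\|\big)\|h\|^2\ge\|h\|^2 .$$
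Since $Q$ tends to $0$ at both ends, $h=0$. ∎

## 3. The Barnes integral

In this section $\operatorname{Re}m_1<0$, $\operatorname{Re}m<0$ and $0\le b\le n$. Write $I_a=I_{a,b}$.

**Lemma 2.** *For $\operatorname{Re}z=0$, the vector $(I_0,\dots,I_n)$ solves (5) with $N=n$.*

*Proof.* Put $\langle f\rangle=n!\int\Omega P_b\,f\,dt$. The poles of $\omega_a$ are cancelled by zeros of $\Omega$, and $\Omega P_b$ is symmetric. Thus $I_a=\langle\omega_a\rangle$ and $\theta I_a=\sum_u\langle t_u\omega_a\rangle$.

For $u\ne n-a$, the function $(t_u-t_{u+1}+1)\omega_a$ is antisymmetric in $t_u,t_{u+1}$. Therefore
$$\langle t_{u+1}\omega_a\rangle=\langle t_u\omega_a\rangle+I_a\qquad(u\ne n-a). \tag{6}$$
For $0\le a<n$ set
$$q_a=\langle t_{n-a}\,\omega_a\rangle=\langle(t_{n-a}-\beta)\,\omega_{a+1}\rangle ;$$
the two integrands are identical. By (6),
$$\theta I_a=(n-a)q_a+a\,q_{a-1}+\Big(a\beta+\tbinom a2-\tbinom{n-a}2\Big)I_a. \tag{7}$$

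One contour shift determines $q_a$. Up to a constant, the factors of $\Omega P_b\,(t_1-\alpha)\omega_a$ that contain $t_1$ are
$$P_b\;y^{t_1/\kappa}\,G(t_1)G(t_1-z)\Pi(\alpha-t_1)\Pi(\beta-t_1)\prod_{v>1}\frac{G(t_{1v}+1)\Pi(1-t_{1v})}{G(t_{1v})\Pi(-t_{1v})}.$$
This has no poles for $\varepsilon\le\operatorname{Re}t_1\le\varepsilon+\kappa$. So, without changing the integral, we may substitute $(t_n+\kappa,t_1,\dots,t_{n-1})$ for $(t_1,\dots,t_n)$. The function $P_b$ changes sign, and $G(t+\kappa)=tG(t)/\kappa$ gives
$$\langle(t_1-\alpha)\omega_a\rangle=x\,\langle(t_n-z)\omega_{a+1}\rangle .$$
By (6), the left side is $q_a+(d+a+1)I_a$ and the right side is $x\big(q_a-(m-a)I_{a+1}\big)$. Hence
$$(1-x)q_a=-(d+a+1)I_a-x(m-a)I_{a+1}.$$
Substituting this in (7) gives (5). ∎

**Lemma 3.** *The solution $(I_0,\dots,I_n)$ continues holomorphically to $\operatorname{Re}z\le0$. For far $z$ it has type $b$ and coefficient*
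$$c_I=(-2i)^n\,n!\,\nu_{n-b}\,\nu_b\;\mathbf e(bz)\,Z\prod_{j<n-b}G(j-m_1)\prod_{j<b}G(j-m),$$
*where*
$$Z=\prod_{j<n-b}\frac{G(j-m_1-z)}{G(j+m-b-m_1-z)}\prod_{j<b}\frac{G(n+m-b-j-m_1-z)}{G(m-j-z)}.$$

*Proof.* Let $y>0$ and $k=n-b$. Split the variables into blocks $t'=(t_1,\dots,t_k)$ and $t''=(t_{k+1},\dots,t_n)$.

**Step 1: continuation and the bound at infinity.** In $P_b$, sum first over the permutations within the blocks, using (3). The remaining $\binom nb$ terms have equal integrals by symmetry; their poles are cancelled by zeros of $\Omega$. By (1),
$$I_a=(\pi\kappa)^{-2n}\,\mathbf e(bz)\binom nb[k]!\,[b]!\int y^{\Sigma t/\kappa}K_\alpha(t')K_\beta(t'')\,H\,p_a\,dt, \tag{8}$$
where
$$K_\gamma(t_1,\dots,t_r)=\prod_uG(\gamma-t_u)\prod_{u\ne v}\frac{G(t_{uv}+1)}{G(t_{uv})},$$
$$H=\prod_{u\le k}\frac{-\pi\,G(t_u)G(t_u-z)}{\Pi(t_u-\beta)}\prod_{v>k}\frac{\pi\,G(t_v-z)G(\alpha-t_v)}{\Pi(-t_v)}\prod_{u\le k<v}\frac{t_{uv}\,G(t_{uv}+1)}{\kappa\,\Pi(t_{uv}-1)}.$$
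In vertical strips and away from poles, $K_\gamma$ decays exponentially and $Hp_a$ grows at most polynomially.

Integrate $t'$ over $(\varepsilon+i\mathbb R)^k$ and $t''$ over $(z+\varepsilon+i\mathbb R)^b$. Then every gamma function in a numerator has an argument with positive real part, for all $\operatorname{Re}z\le0$. This gives the continuation. It also gives
$$I_a=O\big(y^{(b\operatorname{Re}z+n\varepsilon)/\kappa}\big),$$
which implies condition 2 for far $z$.

**Step 2: the leading term at zero.** Fix $R>n$ with $R\notin\mathbb Z+\kappa\mathbb Z$, and let $z$ be far. Move the common line of the block $t'$ to the right, up to real part $\operatorname{Re}\alpha+R$. Then move that of $t''$ up to $\operatorname{Re}\beta+R$, which is negative. No pole of $H$ is met.

Within a block the real parts stay nearly equal. So the only poles of $K_\gamma$ that we meet are at $t_u=\gamma'$, where $\gamma'=\gamma+j\kappa$ and $j\in\mathbb Z_{\ge0}$. Pass such a point one variable at a time. We have
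$$-\operatorname*{Res}_{t_1=\gamma'}K_\gamma(t_1,\dots,t_r)=\frac{(-1)^j\kappa}{j!}\,K_{\gamma'+1}(t_2,\dots,t_r)\prod_{u>1}\frac{G(\gamma-t_u)\,G(t_u-\gamma'+1)}{G(\gamma'-t_u)\,G(t_u-\gamma')}. \tag{9}$$
The last product is holomorphic for $\operatorname{Re}t_u>\operatorname{Re}\gamma'-\min(1,\kappa)$ and grows at most polynomially in vertical strips. Thus the passage adds $r$ equal integrals of the same form, with $r-1$ variables and with $\gamma'+1$ in place of $\gamma$. We continue to move their lines in the same way.

We end with finitely many terms. In each term and each block, the first few variables are fixed at points $\gamma+u-1+j_u\kappa$, where $u=1,2,\dots$, $j_u\ge0$, and $\gamma$ is $\alpha$ or $\beta$. The other variables lie on the final line. Each term is $O(y^{\operatorname{Re}\Sigma t/\kappa})$, and $\operatorname{Re}\Sigma t$ is strictly smallest for the full residue at
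$$t^*=(\alpha,\alpha+1,\dots,\alpha+k-1;\ \beta,\beta+1,\dots,\beta+b-1),\qquad \Sigma t^*=\rho_b .$$
By (9) with $j=0$, the passage from $r$ to $r-1$ variables contributes to this residue the factor $2\pi i\kappa\,rG(r)/G(1)=2\pi i\kappa\,\Pi(r)/\Pi(1)$. So condition 1 holds, with coefficient
$$(\pi\kappa)^{-2n}(2\pi i\kappa)^n\,\mathbf e(bz)\binom nb\nu_k\nu_b\,H(t^*)p_b(t^*). \tag{10}$$

**Step 3: evaluation.** Suppose $\omega_b$ is nonzero at a permutation of $t^*$. The factors $t_{uv}-1$ force each of the two strings to appear in increasing order. The factors $t_u-\beta$ exclude $\beta$ from the first $k$ places. Hence the permutation is the identity, and at $t=t^*$
$$p_b=k!\,b!\prod_{u\le k}(t_u-\beta)\prod_{v>k}t_v\prod_{u\le k<v}\frac{t_{uv}-1}{t_{uv}}.$$
The factors of $Hp_b$ that involve both blocks telescope:
$$\prod_{u\le k<v}\frac{G(t_{uv}+1)}{G(t_{uv})}\cdot\frac{G(t_{uv})}{G(t_{uv}-1)}=\prod_{v>k}\frac{G(\alpha+k-t_v)}{G(\alpha-t_v)}\prod_{u\le k}\frac{G(t_u-\beta)}{G(t_u-\beta-b)}.$$
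Therefore, at $t=t^*$,
$$Hp_b=(-\pi\kappa)^n\,k!\,b!\prod_{u\le k}\frac{G(t_u)G(t_u-z)}{G(t_u-\beta-b)}\prod_{v>k}\frac{G(t_v-z)G(\alpha+k-t_v)}{G(-t_v)}.$$
Inserting this in (10) gives $c_I$. ∎

## 4. The Euler integral

Now $m$ is a nonnegative integer, $0\le b\le m$, and $z$ is far. Write $J_a=J_{a,b}$. Note that
$$Y=x^{\rho_0/\kappa}(1-x)^{n(l_1+1)/\kappa},\qquad \rho_a-\rho_0=a(\lambda-n+a-1).$$

**Lemma 4.** *The vector $(YJ_0,\dots,YJ_m)$ solves (5) with $N=m$.*

*Proof.* Put $\langle f\rangle=\int\Psi\operatorname{Sym}f\,dt$. Since $d\log\Psi$ is symmetric, integration by parts gives $\langle\Psi^{-1}\partial_{t_v}(t_v\Psi\chi_a)\rangle=0$. Add $\kappa$ times these relations, for all $v>m-a$, to $\theta J_a=\langle\Psi^{-1}\theta(\Psi\chi_a)\rangle$. This amounts to scaling $x$ and these $t_v$ together, and gives
$$\theta J_a=\Big\langle\chi_a\Big(\rho_a-\rho_0+l_1\sum_vt_vA_v-nx\sum_uB_u+\sum_{u,v}\frac{2t_v}{t_v-t_u}\Big)\Big\rangle,$$
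where $u\le m-a<v$. Average each term of the double sum over the exchange of $t_u$ and $t_v$, and use the partial fractions
$$(1-x)\,t_vA_vB_v=xB_v-A_v,\qquad(1-x)A_uB_u=B_u-A_u,$$
$$(1-x)\,\frac{t_vA_uB_v-t_uA_vB_u}{t_v-t_u}=A_uA_v+xB_uB_v-xA_uB_v-xA_vB_u .$$
The result is
$$\begin{aligned}(1-x)(\theta-\rho_a+\rho_0)J_a={}&al_1(xJ_a-J_{a-1})-nx(m-a)(J_{a+1}-J_a)\\&+a(m-a)(J_{a-1}+xJ_{a+1}-2xJ_a).\end{aligned}$$
This is (5) for $YJ_a$, because $(1-x)\,\theta\log Y=(1-x)\rho_0-xn(l_1+1)$ and
$$\rho_a-\sigma_a=al_1+(m-a)(n-2a)-n(l_1+1).\qquad∎$$

Let $\mathcal C_u$ be the counterclockwise boundary of the $\delta_u$-neighbourhood of $[1,\infty)$, where $0<\delta_1<\delta_2<\dots<1/2$. We need the loop form of (4). With principal branches and $\operatorname{Re}(l-\tau)>2r-2$,
$$\begin{aligned}L_r(\tau,l)&:=r!\int_{\mathcal C_1\times\dots\times\mathcal C_r}\prod_us_u^{\tau/\kappa}(1-s_u)^{-l/\kappa-1}\prod_{u<v}s_{uv}^{2/\kappa}\,ds\\&\phantom{:}=(-2\pi i)^r\,\nu_r\prod_{j<r}\frac{G(l-\tau-r+1-j)}{\Pi(l-j)\,G(-\tau-j)}.\end{aligned} \tag{11}$$

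To check this, we may assume $\operatorname{Re}l<0$ by analyticity, and collapse the loops onto the ray, innermost first. If exactly $j$ of $s_1,\dots,s_{v-1}$ are less than $s_v$, the two sides of $\mathcal C_v$ together give the factor $2iS(l-2j)$. The orderings of the variables correspond to independent choices of $j\in\{0,\dots,v-1\}$ for each $v$, and
$$\sum_{j=0}^{v-1}S(l-2j)=S(l-v+1)\frac{S(v)}{S(1)}.$$
After the substitution $s_u=1/w_u$, we see that $L_r$ is $[r]!\prod_{j<r}2iS(l-j)$ times the integral (4) with $\xi=l-\tau-2r+2$ and $\eta=-l$. By (1), this is (11).

**Lemma 5.** *The vector $(YJ_0,\dots,YJ_m)$ has type $b$ and coefficient*
$$c_J=\mathbf e(bz)\,E_b^{-1}\,L_b(\lambda,n)\,L_{m-b}(\lambda-n+2b,\,l_1).$$

*Proof.* Let $y>0$. Substitute $t_u=xs_u$ for $u\le b$ and $t_v=s_v$ for $v>b$, with $s\in\mathcal C_1\times\dots\times\mathcal C_m$. The branch conventions give
$$YJ_a=x^{\rho_b/\kappa}\,\mathbf e\big((m-b)(2b-n)\big)\,(1+y)^{n(l_1+1)/\kappa}\int\Psi_0\,\Psi_1\cdot x^b\operatorname{Sym}\chi_a\;ds,$$
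where, with principal branches,
$$\Psi_0=\prod_us_u^{\lambda/\kappa}\prod_{u\le b}(1-s_u)^{-n/\kappa}\prod_{v>b}(1-s_v)^{-l_1/\kappa}\prod_{u<v\le b}s_{uv}^{2/\kappa}\prod_{b<u<v}s_{uv}^{2/\kappa},$$
$$\Psi_1=\prod_{u\le b}(1+ys_u)^{-l_1/\kappa}\prod_{v>b}(s_v+y)^{-n/\kappa}\prod_{u\le b<v}(s_v+ys_u)^{2/\kappa}.$$

Each term of $x^b\operatorname{Sym}\chi_a$ is a product of one factor per variable. For $u\le b$ the factor is $-y/(1+ys_u)$ or $1/(1-s_u)$. For $v>b$ it is $1/(1-s_v)$ or $-1/(s_v+y)$. So this function is bounded uniformly in $s$ and $y$. For $a=b$ it tends to $b!\,(m-b)!\prod_u(1-s_u)^{-1}$ as $y\to0$.

Every base in $\Psi_1$ has real part at least $1/2$. Hence
$$|\Psi_1|\le \mathrm{const}\cdot(1+y)^{\ell}\prod_u(1+|s_u|)^{\ell}$$
with $\ell$ independent of $z$. For far $z$, the factors $s_u^{\lambda/\kappa}$ make the resulting majorant integrable.

As $y\to\infty$ we get $YJ_a=O(y^{b\operatorname{Re}z/\kappa+\ell'})$ with $\ell'$ independent of $z$, which gives condition 2. As $y\to0$, dominated convergence gives condition 1, and for $a=b$ the integral tends to $L_b(\lambda,n)L_{m-b}(\lambda-n+2b,l_1)$. Finally, $x^{\rho_b/\kappa}=y^{\rho_b/\kappa}\,\mathbf e(\rho_b)$ and
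$$\rho_b+(m-b)(2b-n)=bz-b^2+(b-n)(l_1+n)+\tbinom n2 ,$$
so the phase is $\mathbf e(bz)E_b^{-1}$. ∎

## 5. Proof of the Theorem

Take $M>m_2$ and $0\le b\le\min(m_2,n)$. By Lemmas 1–3,
$$(I_{a,b})_{0\le a\le n}=c_IF_b$$
for far $z$ and $\operatorname{Re}m_1,\operatorname{Re}m<0$. The right side is meromorphic in $(z,m_1,m)\in\mathbb C^3$, so it is the analytic continuation of the Barnes integral.

Keep $z$ far and $\operatorname{Re}m_1<0$, and let $m$ take the integer value $m_2$. The factors $G(j-m)$, $j<b$, are finite by the hypothesis on $\kappa$. So $c_I$ and $F_b$ are both holomorphic there, and $(I_{a,b})_a$ is still a solution of type $b$ and coefficient $c_I$.

The coefficient of $f_{a+1}$ in (5) vanishes at $a=\min(m,n)$. Hence the components $a\le\min(m,n)$ of both $(I_{a,b})_a$ and $(YJ_{a,b})_a$ solve (5) with $N=\min(m,n)$. Both have type $b$, so Lemma 1 gives
$$c_J\,I_{a,b}=c_I\,YJ_{a,b}. \tag{12}$$

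It remains to compare the constants. Put
$$\phi_r=\prod_{j<r}G(j-m_1-z),\qquad\psi_r=\prod_{j<r}G(j+1-z),\qquad T=\prod_{j<b}G(n+m-b-j-m_1-z).$$
Then
$$X=\frac{\phi_m}{\psi_m},\qquad Z=T\,\frac{\phi_{n-b}\,\phi_{m-b}\,\psi_{m-b}}{\phi_{n+m-2b}\,\psi_m}.$$
By (11), the factors of $L_b(\lambda,n)$ that depend on $z$ multiply to $T\phi_{m-b}/\phi_m$. Those of $L_{m-b}(\lambda-n+2b,l_1)$ multiply to $\psi_{m-b}\phi_{n-b}/\phi_{n+m-2b}$. The product of the two is $Z/X$. Therefore
$$E_bX\,c_J=\frac{(-2\pi i)^m\,\nu_b\,\nu_{m-b}\;\mathbf e(bz)\,Z}{\prod_{j<b}\Pi(n-j)\prod_{j<m-b}\Pi(l_1-j)}.$$
Removing the sines by (1), we find
$$C_b\,c_I=\mathbf e(bz)\,Z\prod_{j<b}\frac{\Pi(j+1)\,\Pi(d+j+1)}{\Pi(n-j)\,\Pi(m-j)}=D_bE_bX\,c_J .$$
Since $c_J\not\equiv0$, this and (12) give (2) on a nonempty open set of $(z,m_1)$. Analytic continuation gives it everywhere. ∎
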